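\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oH}{\overline{H}}

\begin{document}

\title{Invariable generation of Thompson groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelander, Golan and Juschenko proved that Thompson group $F$ has a finite invariably generating set and that Thompson groups $T$ and $V$ have no invariably generating set at all. We give a short elementary proof, with a set of two elements in the case of $F$. The only results quoted are that $x_0,x_1$ generate $F$ and that the proper quotients of $F$ are abelian.
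\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. A set $S\subseteq G$ \emph{invariably generates} $G$ if, whenever each element of $S$ is replaced by one of its conjugates, the resulting set generates $G$. The group is \emph{invariably generated} if it has such a subset, and \emph{finitely invariably generated} if it has a finite one. The notion goes back to Wiegold \cite{W}, and the name to Dixon \cite{Dixon}. Virtually solvable groups are invariably generated, while non-abelian free groups \cite{W} and non-elementary convergence groups \cite{Gel} are not.

Gelander, Golan and Juschenko \cite{GGJ} settled the question for the Thompson groups. They showed that $\{x_0,x_1,x_0x_1\}$ invariably generates $F$ by applying Golan's solution of the generation problem in $F$ \cite{G16}. Golan Polak and Sapir \cite{GS} observed that two elements suffice if one applies the sharper generation criterion of \cite{G22}. Matsuda and Matsumoto \cite{MM} found a direct proof that $F$ is invariably generated, but it uses infinitely many conjugacy classes. The negative result of \cite{GGJ} for $T$ and $V$ combines ping-pong with wandering intervals, which are obtained from Brin's revealing pairs \cite{Brin}. It has been extended to many rearrangement groups by Perego and Tarocchi \cite{PT}, and to further groups of homeomorphisms by Neelam, Perego and Tarocchi \cite{NPT}.

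The purpose of this note is to prove the theorem of \cite{GGJ}, in its two-element form, with no generation criterion and no revealing pairs.

\begin{theorem}\label{main}
The pair $\{x_0,x_0x_1\}$ invariably generates $F$. Neither $T$ nor $V$ is invariably generated.
\end{theorem}

For $F$ we work on the real line, and consider the maps which agree on each compact set with some element of $H=\langle x_0,(x_0x_1)^g\rangle$. High powers of the second generator show that $t\mapsto 2t$ is such a map. The main point is that this map, although it lies outside $F$, can be used to magnify an element of $H$ until only one breakpoint is visible. It follows that every element of $F$ agrees on each compact set with an element of $H$, and hence that $H$ contains a non-trivial normal subgroup of $F$. For $T$ and $V$, the pigeonhole principle supplies the required intervals, for elements of finite and infinite order alike, and the two groups are then handled together.

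Several ingredients are borrowed. Passing to high powers of $x_0x_1$ in order to remove the conjugator is an idea of \cite[Section 3]{GGJ}. It amounts to computing a Mather invariant (see \cite{BM}). Such invariants also appear in \cite{MM}, as does the replacement of a conjugator by an element of $H$ which agrees with it on a support. Generating piecewise linear maps by maps with at most one breakpoint is classical (see \cite{BS}). Following a dyadic interval under iteration, as in Lemma \ref{sparse}, goes back to Higman \cite{Hig} and underlies \cite{Brin}. The concluding ping-pong argument is the one given for $V$ in \cite[Section 4]{GGJ}.

\section{Thompson groups}

As in \cite{GGJ}, in a product $fg$ the map $f$ is applied first, and $f^g=g^{-1}fg$. Thus $f^g(g(t))=g(f(t))$.

\subsection{F as a group of homeomorphisms of the line}

Let $A$ be the group of affine maps $t\mapsto 2^kt+d$ with $k\in\Z$ and $d\in\Z[\frac12]$. It is generated by $t\mapsto t+1$ and $t\mapsto 2t$. Let $P$ be the group of piecewise linear homeomorphisms of $\R$ which have finitely many breakpoints, all in $\Z[\frac12]$, and agree on each piece with an element of $A$.

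We regard $F$ as the subgroup of $P$ consisting of the maps which are an integer translation near $-\infty$ and a possibly different integer translation near $+\infty$. This well-known model (see \cite{Belk}) is conjugate to the one on the unit interval by the homeomorphism $\R\to(0,1)$ which is affine between consecutive integers and sends $-n$ to $2^{-n-1}$ and $n$ to $1-2^{-n-1}$ for all integers $n\ge0$. The usual generators become
\[
x_0(t)=t+1,\qquad
x_1(t)=\begin{cases}
t & \text{if } t\le 0,\\
2t & \text{if } 0\le t\le 1,\\
t+1 & \text{if } t\ge 1.
\end{cases}
\]
We quote two textbook facts: $F=\langle x_0,x_1\rangle$ \cite[Corollary 2.6]{CFP}, and $F/N$ is abelian for every non-trivial normal subgroup $N$ of $F$ \cite[Theorem 4.3]{CFP}.

\subsection{Agreement on compact sets}

For a subgroup $H\le P$, let $\oH$ be the set of all $f\in P$ such that, for every compact $K\subseteq\R$, some element of $H$ agrees with $f$ on $K$. (This is not the closure $\mathrm{Cl}(H)$ used in \cite{GGJ}.)

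The set $\oH$ is a group. Indeed, if $h_1=f_1$ on $K$ and $h_2=f_2$ on $f_1(K)$, then $h_1h_2=f_1f_2$ on $K$; and if $h=f$ on $f^{-1}(K)$, then $h^{-1}=f^{-1}$ on $K$. It is also clear that an element of $P$ which agrees on each compact set with some element of $\oH$ belongs to $\oH$.

\subsection{T and V as groups of bijections of the circle}

Identify the circle $S^1=\R/\Z$ with $(0,1]$. A \emph{standard interval} is an interval $(k2^{-n},(k+1)2^{-n}]$, where $n\ge1$ and $0\le k<2^n$ are integers. Any two standard intervals are nested or disjoint. A bijection of $S^1$ belongs to $V$ if, for some finite partition of $S^1$ into standard intervals, it takes each part onto a standard interval by an increasing affine map. The subgroup $T$ consists of those elements of $V$ which are homeomorphisms of $S^1$. Both groups are countable.

\section{Thompson group F is invariably generated by two elements}

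Throughout this section we write $s=x_0x_1$, fix $g\in F$, and let $H=\langle x_0,s^g\rangle$. Two lemmas determine $\oH$.

\begin{lemma}\label{affine}
The map $t\mapsto 2t$ belongs to $\oH$. Consequently $A\le\oH$.
\end{lemma}

\begin{proof}
We have
\[
s(t)=\begin{cases}
t+1 & \text{if } t\le -1,\\
2t+2 & \text{if } -1\le t\le 0,\\
t+2 & \text{if } t\ge 0.
\end{cases}
\]
Let $0\le j<m$ be integers and let $t\in[-j-1,-j]$. To compute $s^m(t)$ one applies the first formula $j$ times, the second once, and the third $m-j-1$ times. Hence
\[
s^m(t)=2(t+j)+2+2(m-j-1)=2t+2m .
\]
The result does not depend on $j$, so it holds on all of $[-m,0]$.

Let $a,b$ be the integers such that $g(t)=t+a$ near $-\infty$ and $g(t)=t+b$ near $+\infty$. Let $K\subseteq\R$ be compact. If $n$ is large enough, then for all $t\in K$ we have $t-n\in[-2n,0]$ and
\[
(s^g)^{2n}(t-n+a)=g\big(s^{2n}(t-n)\big)=g(2t+2n)=2t+2n+b .
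\]
So the element $x_0^{a-n}(s^g)^{2n}x_0^{-2n-b}$ of $H$ agrees with $t\mapsto2t$ on $K$. The second assertion follows because $x_0\in H$.
\end{proof}

\begin{lemma}\label{dense}
$\oH=P$.
\end{lemma}

\begin{proof}
Define $\beta\in P$ by $\beta(t)=t$ for $t\le0$ and $\beta(t)=2t$ for $t\ge0$. Say that a map has \emph{jump} $k$ at $p$ if its right slope at $p$ is $2^k$ times its left slope.

By Lemma \ref{affine}, some $h\in H$ agrees with $t\mapsto 2t$ on $[-1,1]$. Let $p$ be a breakpoint of $h$, with left slope $2^i$ and jump $k$. The magnified maps
\[
t\longmapsto 2^{n-i}\big(h(p+2^{-n}t)-h(p)\big)
\]
lie in $AhA\subseteq\oH$, and on any given compact set they agree with $\beta^k$ once $n$ is large. Thus $\beta^k\in\oH$. Now $h$ has slope $1$ near $-\infty$ and slope $2$ at $0$, so its jumps at negative breakpoints add up to $1$. Multiplying the corresponding powers of $\beta$ gives $\beta\in\oH$.

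It remains to see that $A$ and $\beta$ generate $P$. If $f\in P$ has no breakpoints, then $f\in A$. If it has a breakpoint $p$ with jump $k$, then the map $t\mapsto\beta^{-k}(f(t)-f(p))$ has one breakpoint fewer than $f$, and induction applies.
\end{proof}

\begin{theorem}\label{thm:F}
The pair $\{x_0,x_0x_1\}$ invariably generates $F$.
\end{theorem}

\begin{proof}
Any pair $x_0^{g_1},s^{g_2}$ is simultaneously conjugate to $x_0,s^g$, where $g=g_2g_1^{-1}$. So we only have to show that $H=F$.

Let $c=[x_0,s^g]\in H$. The function $s^g(t)-t$ equals $1$ near $-\infty$ and $2$ near $+\infty$, so it is not periodic. Hence $s^g$ does not commute with $x_0$, and $c\ne1$. Since translations commute, $c$ is the identity outside some compact interval $K$.

Let $f\in F$. By Lemma \ref{dense}, some $h\in H$ agrees with $f$ on $K$. Then $fh^{-1}$ fixes $K$ pointwise and therefore commutes with $c$, so $c^f=c^h\in H$. Thus $H$ contains the normal closure $N$ of $c$ in $F$. As $F/N$ is abelian, $s\in s^gN\subseteq H$. Hence $H$ contains $x_0$ and $x_1=x_0^{-1}s$, and $H=F$.
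\end{proof}

In particular, the larger set $\{x_0,x_1,x_0x_1\}$ of \cite{GGJ} invariably generates $F$.

\section{Thompson groups T and V have no invariably generating set}

We use the following variant of the weakly wandering sets of \cite{GGJ}.

\begin{definition}
Let $\gamma\in V$. A subset of $S^1$ is \emph{$\gamma$-sparse} if it contains at most one point of each orbit of $\langle\gamma\rangle$.
\end{definition}

\begin{lemma}\label{sparse}
For every $\gamma\in V$, some standard interval is $\gamma$-sparse.
\end{lemma}

\begin{proof}
For standard intervals $I$ and $J$, write $I\to J$ if $\gamma$ maps $I$ affinely onto $J$. Every sufficiently short standard interval has an outgoing arrow, so only finitely many have none.

We may assume that there is an infinite chain $I_0\to I_1\to I_2\to\cdots$, with repetitions allowed. Indeed, suppose that there is none. Then the arrows lead from every standard interval to one with no outgoing arrow, so they lead from infinitely many intervals to the same interval $J$. Only $\gamma^{-n}(J)$ can reach $J$ in exactly $n$ steps, so we obtain an infinite chain $J\leftarrow\gamma^{-1}(J)\leftarrow\gamma^{-2}(J)\leftarrow\cdots$. Now replace $\gamma$ by $\gamma^{-1}$, which reverses the arrows and does not change the orbits.

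After discarding finitely many terms, we may also assume that $I_0$ is a longest interval of the chain. Then each $I_n$ is either contained in $I_0$ or disjoint from it. If $I_n\cap I_0=\emptyset$ for all $n\ge1$, then $I_0$ is $\gamma$-sparse.

Otherwise, let $r\ge1$ be minimal with $I_r\subseteq I_0$. Every point of $I_0$ first returns to $I_0$ after exactly $r$ steps, so the first return map is the increasing affine bijection $\gamma^r\colon I_0\to I_r$. If $I_r=I_0$, this map is the identity and $I_0$ is $\gamma$-sparse. If $I_r\neq I_0$, take a standard interval in $I_0\setminus I_r$. It is $\gamma$-sparse, because every return to $I_0$ lands in $I_r$.
\end{proof}

\begin{corollary}\label{move}
For every $\gamma\in V$ and every standard interval $J$, there is $g\in T$ such that $S^1\setminus J$ is $\gamma^g$-sparse.
\end{corollary}

\begin{proof}
Let $U$ be a $\gamma$-sparse standard interval. Each of the arcs $U$, $S^1\setminus U$, $J$, $S^1\setminus J$ has a finite partition into standard intervals. By halving parts, arrange that $U$ has as many parts as $S^1\setminus J$, and that $S^1\setminus U$ has as many as $J$. Matching the parts in cyclic order defines $g\in T$ with $g(U)=S^1\setminus J$. Finally, $g$ takes the orbits of $\langle\gamma\rangle$ to those of $\langle\gamma^g\rangle$.
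\end{proof}

The next theorem, together with Theorem \ref{thm:F}, proves Theorem \ref{main}.

\begin{theorem}
No group $G$ with $T\le G\le V$ is invariably generated.
\end{theorem}

\begin{proof}
List the elements of $G$ as $\gamma_1,\gamma_2,\dots$. The standard intervals $J_n=(2^{-n-1},2^{-n}]$, $n\ge1$, are pairwise disjoint and lie in $(0,\frac12]$. By Corollary \ref{move}, each $\gamma_n$ is conjugate in $G$ to an element $\delta_n$ for which $S^1\setminus J_n$ is $\delta_n$-sparse. We show that $\frac34$ and $1$ lie in different orbits of $L=\langle\delta_1,\delta_2,\dots\rangle$. Then $L$ does not contain the rotation by $\frac14$, which belongs to $T$. So $L$ is a proper subgroup containing a conjugate of every element of $G$, and no subset of $G$ invariably generates it.

Suppose that the two points lie in one orbit. Choose a shortest sequence $\frac34=t_0,t_1,\dots,t_m=1$ in which, for each $i\ge1$, the points $t_{i-1}$ and $t_i$ lie in one orbit of some $\langle\delta_{n_i}\rangle$. By minimality, consecutive points $t_i$ are distinct, and so are consecutive indices $n_i$. If $t_{i-1}\notin J_{n_i}$, then sparseness forces $t_i\in J_{n_i}$, and hence $t_i\notin J_{n_{i+1}}$ when $i<m$. Since $t_0\notin J_{n_1}$, induction gives $1=t_m\in J_{n_m}\subseteq(0,\frac12]$, a contradiction.
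\end{proof}

\end{document}
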